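# The true size of elimination bounds for differential-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ovchinnikov, Pogudin and Scanlon proved that a computable number of shifts and differentiations suffices to eliminate $r$ unknowns from differential-difference equations of order and degree at most $s$. We show that for $s\ge2$ the optimal number is $2\uparrow\uparrow\uparrow\Theta(rs)$. We also determine the growth rate for zero and for two derivations. For $m$ derivations we give an explicit upper bound, primitive recursive for each $m$, and show that no bound is primitive recursive in $m$. The consistency problem is Tower-complete for difference equations, and Ackermann-complete when $m$ is part of the input. In positive characteristic there is no computable bound.

## 1. Introduction

Let $k$ be a field with commuting derivations $\Delta=\{\partial_1,\dots,\partial_m\}$ and an endomorphism $\sigma$ commuting with them. The letter $\theta$ denotes a monomial in the $\partial_i$. For a tuple of unknowns $\mathbf y$ and $B\le\infty$, let $k[\mathbf y_B]$ be the polynomial ring in the $\theta\sigma^jy_i$ with $\operatorname{ord}\theta\le B$ and $0\le j\le B$. For a system $F$, let $I_B(F)$ be the ideal generated by the $\theta\sigma^jf$ with $f\in F$, $\operatorname{ord}\theta\le B$ and $0\le j\le B$.

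Let $B_m(r,s)$ be the least $B$ with the following property. For every such $k$ of characteristic zero, every tuple $\mathbf x$, and every $F\subset k[\mathbf x_s,\mathbf y_s]$ with $\mathbf y=(y_1,\dots,y_r)$ and $\deg_{\mathbf y}F\le s$,
$$I_\infty(F)\cap k[\mathbf x_\infty]\ne0\quad\Longrightarrow\quad I_B(F)\cap k[\mathbf x_B]\ne0 .$$

Write $E_j(x)=2\uparrow^jx$. Thus $E_1(x)=2^x$ and $E_{j+1}(x)=E_j^x(1)$, where exponents on functions denote iteration. These functions are strictly increasing and satisfy
$$E_j(0)=1,\qquad 2^x\le E_j(x)\le E_{j+1}(x),\qquad E_j^i(x)\le E_j^i(E_{j+1}(x))=E_{j+1}(x+i).\tag{1}$$

### Previous results

* For $m=0$, Ovchinnikov, Pogudin and Scanlon [OPS] proved an upper bound that is a tower of exponentials.
* For $m=1$, the main theorem of Li, Ovchinnikov, Pogudin and Scanlon [LOPS1] gives a computable upper bound. Its proof inserts a tower-size count of components into a double recursion, and for $s\ge2$ the resulting function is at least $E_4(rs)$. That paper leaves positive characteristic open.
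* For all $m$, the same authors [LOPS2] later proved that a computable upper bound exists. It comes from a search that terminates by compactness, with no estimate of its growth.

The only earlier lower bounds I know are the examples in [OPS] and those for the differential Nullstellensatz [GKOS, GKO]. They are all elementary functions.

### New results

Put $\mu=\max(m+2,\,2m)$.

**Theorem 1.** For all $m\ge0$ and $r,s\ge1$,
$$B_m(r,s)\le E_\mu(4rs+10).$$
If $s\ge2$ and $h=\lfloor rs/(400(m+1))\rfloor\ge1$, then
$$B_m(r,s)\ge E_{m+2}(h-1).$$
The lower bound holds already for $k=\mathbb Q$ and empty $\mathbf x$. In particular, for $s\ge2$ and $rs\to\infty$,
$$B_0(r,s)=2\uparrow\uparrow\Theta(rs),\qquad B_1(r,s)=2\uparrow\uparrow\uparrow\Theta(rs),\qquad B_2(r,s)=2\uparrow^4\Theta(rs).$$

Thus the bound of [LOPS1] drops by a full level of the Ackermann hierarchy, and the new bound is optimal up to the constant multiplying $rs$. The tower in [OPS] is unavoidable. For $m\ge3$ I do not determine the exact number of arrows, which lies between $m+2$ and $2m$.

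Call $F$ *consistent* if $1\notin I_\infty(F)$. Let $\mathbf F_\alpha$ denote Schmitz's complexity classes [Sch], with their standard reductions. Here $\mathbf F_3$ is Tower and $\mathbf F_\omega$ is Ackermann.

**Theorem 2.** Consistency of finite systems over $\mathbb Q$ is $\mathbf F_{m+3}$-hard and lies in $\mathbf F_{\mu+1}$. It is therefore $\mathbf F_{m+3}$-complete for $m=0,1,2$. When $m$ is part of the input, it is $\mathbf F_\omega$-complete.

**Theorem 3.** For $m=1$ and every prime $p$, consistency of finite systems over $\mathbb F_p$ is undecidable. Hence no computable elimination bound exists in characteristic $p$.

**Sources of ideas.** Lemma 9 is the "train" argument of [OPS, LOPS1]. Section 3 combines a theorem of Gustavson and León Sánchez with degree estimates in the style of [HP, GKO]. The lower bound uses the familiar device of nested counters. Its main new step is that one extra derivation lets a fixed number of unknowns hold arbitrarily many nested counters, while keeping termination from every starting point. Computations were encoded in difference equations, for other problems, in [PSW].

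We use the following standard fact throughout: in a $\Delta$-ring containing $\mathbb Q$, every proper $\Delta$-ideal lies in a prime $\Delta$-ideal. In particular, a system over $\mathbb Q$ is consistent if and only if it has a solution in sequences over some $\Delta$-field, with $\sigma$ acting as the shift. All fields have characteristic zero until Section 6.

## 2. The lower bound

### 2.1 Machines and words

An *$m$-machine of width $w$* is a finite system of differential equations over $\mathbb Q$, of degree at most $2$ and order at most $1$ in $\partial_1,\dots,\partial_m$. Its unknowns are two $w$-tuples $z,z^+$ (the current and next state), a flag $f$, and auxiliary unknowns. It must include the equation $f^2=f$. Its *size* is the total number of unknowns.

Let $L$ be a $\Delta$-field and $a,b\in L^w$. There is an *$\varepsilon$-move* from $a$ to $b$ if the system has a solution in $L$ with $(z,z^+,f)=(a,b,\varepsilon)$. We call $1$-moves *ticks*. A *run* is a sequence of consecutive moves, starting at any state.

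* The machine is *sound* if no run in any $\Delta$-field has infinitely many ticks.
* It *attains* $g:\mathbb N\to\mathbb N$ in $L$ if, for each $\lambda\ge0$, it has a run in $L$ of $g(\lambda)$ moves with at most $\lambda$ consecutive $0$-moves.

Consider words $\mathbf a=a_1\cdots a_n$ and $\mathbf b=b_1\cdots b_n$ of equal length, with letters in $L^w$. Write $\mathbf a\succ\mathbf b$ if, for some $i$, there is a tick from $a_i$ to $b_i$ and a $0$-move from $a_j$ to $b_j$ for every $j<i$. A *chain* is a sequence of words, each related to the next by $\succ$.

**Lemma 4.** If the machine is sound, there is no infinite chain. If it attains $g$ in $L$, there is a chain with $g^n(0)$ steps among the words of length $n$ over $L$.

*Proof.* Both claims are trivial for words of length $0$. We induct on the length.

In an infinite chain the first letters form a run. After its last tick, deleting the first letters leaves an infinite chain of shorter words. This proves the first claim.

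For the second, let $W_0\succ\dots\succ W_\lambda$ be words of length $n-1$, with $\lambda=g^{n-1}(0)$. Take a run $a_0,\dots,a_{g(\lambda)}$ with at most $\lambda$ consecutive $0$-moves. Let $d(i)\le\lambda$ be the number of $0$-moves made at time $i$ since the last tick, or since the start if there has been no tick. The words $a_iW_{d(i)}$ form the required chain. ∎

To express $\succ$ by equations, let $\Gamma(e,a,b,\hat e)$ consist of a fresh copy of the machine, with unknowns $z,z^+,f,\dots$, together with
$$e(a-z)=0,\qquad e(b-z^+)=0,\qquad \hat e=e(1-f).$$
If $e=1$, this is solvable exactly when there is a $(1-\hat e)$-move from $a$ to $b$. If $e=0$, it forces $\hat e=0$ and puts no condition on $a,b$, provided the machine has some move in $L$. Hence
$$\mathbf a\succ\mathbf b\iff \exists\,e_0,\dots,e_n:\ e_0=1,\ e_n=0,\ \text{and every }\Gamma(e_{j-1},a_j,b_j,e_j)\text{ is solvable}.\tag{2}$$

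### 2.2 Each derivation adds an arrow

**Proposition 5.** For every $m\ge0$ there is a sound $m$-machine $M_m$, of width at most $5$ and size at most $32m+6$, that attains $E_{m+1}$ in $L_m=\mathbb Q(t_1,\dots,t_m)$, where $\partial_i=\partial/\partial t_i$.

*Proof.* The machine $M_0$ has state $(u,p)$, an auxiliary unknown $\beta$, and equations
$$f^2=f,\quad\beta^2=\beta,\quad f(p-u)=0,\quad u^+=u-f,\quad p^+=(1-f)(2p+\beta).$$
After the first tick, $p$ is always a nonnegative integer. So $u$ is a nonnegative integer just before every later tick. Each tick decreases $u$ by $1$ and the other moves fix $u$. Hence $M_0$ is sound.

Starting from $(2^\lambda-1,0)$, we can build $u$ in $p$ from its $\lambda$ binary digits, tick, and repeat, for $2^\lambda$ rounds in all. So $M_0$ attains $E_1$.

Now suppose that $M_m$ has width $w$, let $\Gamma$ be its system from §2.1, and put $\partial=\partial_{m+1}$. The machine $M_{m+1}$ has state $(t,u,p,q,e)$ and a new flag $f$. Its auxiliary unknowns are $w$-tuples $a,b$, scalars $\hat e,p_1,\dots,p_w,q_1,\dots,q_w$, and the unknowns of the copy of $M_m$ inside $\Gamma$. With $p_0=p$ and $q_0=q$, its equations are
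$$f^2=f,\qquad t^+=t,\qquad\partial t=1,\qquad\partial a=\partial b=0,\qquad\Gamma(e,a,b,\hat e),$$
$$p_i=tp_{i-1}+a^{(i)},\qquad q_i=tq_{i-1}+b^{(i)}\qquad(1\le i\le w),$$
$$f(p_w-u)=0,\qquad f\hat e=0,$$
$$(u^+,p^+,q^+,e^+)=(1-f)\,(u,p_w,q_w,\hat e)+f\,(q_w,1,1,1).$$
These equations are quadratic, and the size has grown by $12+4w\le32$.

For a word $\mathbf a$ with successive scalar entries $c_1,\dots,c_{nw}\in\ker\partial$, put
$$\langle\mathbf a\rangle=t^{nw}+c_1t^{nw-1}+\dots+c_{nw}.$$
Since $\partial t=1$, the element $t$ is transcendental over $\ker\partial$. Therefore $\langle\mathbf a\rangle$ determines $\mathbf a$, including its length.

*Soundness.* The value of $t$ is fixed along a run. A *round* consists of the moves after one tick, up to and including the next tick. It starts with $p=q=e=1$. Let $\mathbf a$ and $\mathbf b$ be the words formed by the values of $a$ and $b$ during the round. At its last move,
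$$p_w=\langle\mathbf a\rangle,\qquad q_w=\langle\mathbf b\rangle,\qquad\hat e=0.$$
So the round changes $u$ from $\langle\mathbf a\rangle$ to $\langle\mathbf b\rangle$, and $\mathbf a\succ\mathbf b$ by (2). Because the encoding is injective, the word $\mathbf b$ of one round is the word $\mathbf a$ of the next. Infinitely many ticks would thus give an infinite chain for $M_m$, contrary to Lemma 4.

*Growth.* By Lemma 4 there is a chain of words of length $\lambda+1$ over $L_m$ with
$$E_{m+1}^{\lambda+1}(0)=E_{m+2}(\lambda)$$
steps. Take $t=t_{m+1}$, and start with $p=q=e=1$ and with $u$ encoding the first word. By (2), each step of the chain is carried out by $\lambda$ $0$-moves followed by a tick. So $M_{m+1}$ attains $E_{m+2}$. ∎

**Corollary 6.** For $h\ge1$ there is a quadratic first-order system $G_{m,h}(v,\sigma v)$ over $\mathbb Q$, in at most $(32m+12)h$ unknowns, with the following properties.

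1. It has no solution in infinite sequences over any $\Delta$-field.
2. For $\Lambda=E_{m+2}(h-1)$, there are tuples $v_0,\dots,v_\Lambda$ over $L_m$ with $G_{m,h}(v_j,v_{j+1})=0$ for all $j<\Lambda$.

*Proof.* For the machine $M_m$, take the equations $\Gamma(e_{j-1},a_j,\sigma a_j,e_j)$ for $1\le j\le h$, with $e_0=1$ and $e_h=0$. Apply (2) and Lemma 4, noting that $E_{m+1}^h(0)=\Lambda$. ∎

### 2.3 Proof of the lower bound in Theorem 1

For the stated $h$, the system $G=G_{m,h}$ has at most $rs/12$ unknowns. If $2\le s\le12$, take $F=G$. Corollary 6 gives $1\in I_\infty(F)$ and $1\notin I_{\Lambda-1}(F)$. Hence $B_m(r,s)\ge\Lambda$.

If $s>12$, put $d=\lfloor s/4\rfloor-1\ge s/12$ and $\ell=2d+3$. Add unused unknowns to $G$ so that it has exactly $rd$. Put
$$Z=(\sigma^3\mathbf y,\sigma^5\mathbf y,\dots,\sigma^{2d+1}\mathbf y),\qquad c=y_1\cdot\sigma y_1,$$
and let $F$ be the system
$$c+\sigma c+\dots+\sigma^{\ell-1}c=1,\qquad c\cdot G(Z,\sigma^\ell Z)=0.$$
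Its degree is at most $4$, and its largest shift is at most $4d+4\le s$.

In a sequence solution, the first equation makes $c$ periodic with period $\ell$ and nonzero on some residue class. Along that class, $Z$ would be an infinite solution of $G$. So $1\in I_\infty(F)$.

On the other hand, divide $\mathbb N$ into blocks of length $\ell$. Set $y_1=1$ at offsets $0$ and $1$ of each block. Place $v_j$ at offsets $3,5,\dots,2d+1$ of block $j$ for $j\le\Lambda$, and put zeros elsewhere. Then $c$ is the indicator of the multiples of $\ell$, and $\sigma^iF$ vanishes for all $i<\Lambda\ell$. So again $1\notin I_{\Lambda-1}(F)$. ∎

## 3. Estimates for differential systems

In this section $m\ge1$ and there is no $\sigma$. Let $R=k\{y_1,\dots,y_N\}$ be the ring of differential polynomials, and let $R_t$ be the subring of those of order at most $t$. Rank the derivatives $\theta y_i$ first by order, then by $i$, then lexicographically by $\theta$.

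A derivative is a *leader* of a prime ideal of $R$ or $R_t$ if, modulo that ideal, it is algebraic over the field generated over $k$ by the lower derivatives. For a prime $\Delta$-ideal, derivatives of leaders are leaders. A leader is *minimal* if it is not a proper derivative of another leader. The *components* of a system are the minimal prime $\Delta$-ideals containing it.

### 3.1 Quoted results

Call a prime $\mathfrak p\subset R_T$ *closed* if $\partial_i(\mathfrak p\cap R_{T-1})\subset\mathfrak p$ for all $i$. Equivalently, its generic point is a differential kernel of length $T$. Let $A$ be the Ackermann–Péter function, and define
$$C^1_{0,m}=0,\qquad C^1_{e,m}=A(m-1,C^1_{e-1,m}),\qquad C^N_{e,m}=C^1_{C^{N-1}_{e,m},\,m}.$$

**Kernel theorem** (Gustavson and León Sánchez [GL]; also stated in [LT]). *Let $T=C^N_{e,m}$, and let $\mathfrak p\subset R_T$ be a closed prime. There are $h\in[e,T]$ and a prime $\Delta$-ideal $Q$ such that $Q\cap R_h=\mathfrak p\cap R_h$ and all minimal leaders of $Q$ have order at most $h$.*

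We also use the following facts over an algebraically closed field. The degree of a variety is the sum of the degrees of its components.

* [Hei] Degrees satisfy Bézout's inequality and do not increase under closures of coordinate projections. Equations of degree at most $\delta$ in $\alpha$ variables define a variety of degree at most $\delta^\alpha$. An irreducible variety of degree $\delta$ is the zero set of polynomials of degree at most $\delta$.
* [Kol] If $I$ is generated in degree at most $\delta$ in $\alpha$ variables, with $\delta\ge3$, then $f^{\delta^\alpha}\in I$ for every $f\in\sqrt I$.

Put $\nu=\max(1,m-1)$, so that $\mu=\nu+m+1$. Induction gives $C^1_{e,m}\le A(m,e)$. Hence, for $e\ge1$,
$$C^N_{e,m}\le A(m+1,N+e-1)\le E_\nu(N+e+2).$$

For $\lambda\ge\max(16,m)$, write $\lambda_i=E_\nu^i(\lambda)$. If $N\le\lambda$, then
$$\lambda_i^4\le\lambda_{i+1},\qquad\lambda_i^{\lambda_i^3}\le\lambda_{i+2},\qquad C^N_{\lambda_i,m}\le\lambda_{i+2},\qquad N\binom{\lambda_i+m}{m}\le\lambda_{i+2}.\tag{3}$$

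### 3.2 Ranks

Let $\mathfrak p\subset k\{z_1,\dots,z_n\}$ be a prime $\Delta$-ideal. For large $t$, its Kolchin polynomial $\omega(t)$ counts the non-leaders of order at most $t$. This count is the dimension of the variety defined by the elements of $\mathfrak p$ of order at most $t$. If the minimal leaders have order at most $h$, inclusion–exclusion shows that $\omega(t)$ equals the count for all $t\ge mh$.

Each $z_i$ contributes to $\omega$ the Hilbert polynomial of a subscheme of $\mathbb P^m$ defined by monomials. Let $c_m\le n$ be the number of $i$ for which this subscheme is all of $\mathbb P^m$. Apply Gotzmann's representation of Hilbert polynomials [BH, §4.3] to the disjoint union of the other subschemes. It gives
$$\omega(t)=c_m\binom{t+m}{m}+\sum_{i=1}^g\binom{t+a_i-i+1}{a_i},\qquad m>a_1\ge\dots\ge a_g\ge0.\tag{4}$$
For $j<m$ put $c_j=\#\{i:a_i=j\}$, and define
$$\operatorname{rk}\mathfrak p=(c_m,\dots,c_0)\in\mathbb N^{m+1}.$$

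Order these tuples lexicographically. If two of them first differ at $c_j$, the difference of the polynomials has leading term $(c_j-c_j')t^j/j!$. So this order agrees with eventual domination of polynomials, and
$$\mathfrak p\subsetneq\mathfrak q\quad\Longrightarrow\quad\operatorname{rk}\mathfrak p>\operatorname{rk}\mathfrak q.\tag{5}$$
For $m=0$ we let the rank be the dimension $c_0\le n$, and (5) still holds.

### 3.3 Linear systems

Let $K$ be a $\Delta$-field and $D=K[\partial_1,\dots,\partial_m]$ its ring of differential operators. The homogeneous linear differential polynomials over $K$, which we call *forms*, make up a free $D$-module. The leader of a nonzero form is its highest derivative. The leaders of a submodule $M$ are those of its nonzero elements.

A *Gröbner basis* of $M$ is a finite set $\{w_i\}\subset M$ such that every leader of $M$ is a derivative of the leader of some $w_i$. Division then writes each $w\in M$ as $\sum a_iw_i$, with $a_i\in D$ and no term having a higher leader than $w$.

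**Lemma 7.** Let $M$ be generated by a set $G$ of forms of order at most $\lambda_i$ in $N\le\lambda$ unknowns. Then $M$ has a Gröbner basis of order at most $\lambda_{i+2}$ that lies in the $K$-span of the $\theta G$ with $\operatorname{ord}\theta\le\lambda_{i+4}$.

*Proof.* Let $T=C^N_{\lambda_i,m}\le\lambda_{i+2}$. Start with the $K$-span of $G$. Repeatedly enlarge it by the first derivatives of its elements of order less than $T$. By counting dimensions, this process stabilizes within $\lambda_{i+4}$ steps, at a space $W\subset M$.

By Gaussian elimination, $W$ generates a closed prime of the polynomial ring in the derivatives of order at most $T$, and the leaders of this prime are those of the elements of $W$. The kernel theorem gives a prime $\Delta$-ideal $Q$ containing $G$, and hence $M$. Every leader of $M$ is a leader of $Q$. It is therefore a derivative of the leader of an element of $W$. So $W$ contains a Gröbner basis of $M$. ∎

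### 3.4 Nonlinear systems

**Proposition 8.** Let $k$ be algebraically closed and $\lambda\ge\max(16,m,N)$. Let $\Sigma\subset R$ have order and degree at most $\lambda$.

(a) $\Sigma$ has at most $\lambda_7$ components, and their minimal leaders have order at most $\lambda_2$.

(b) If $\Sigma$ has no component, then $1$ lies in the ideal generated by the $\theta\Sigma$ with $\operatorname{ord}\theta\le\lambda_8$.

(c) If $P$ is a component and $\mathbf z$ is a nonempty subset of the unknowns, then every entry of $\operatorname{rk}(P\cap k\{\mathbf z\})$ is less than $\lambda_{12}$.

*Proof.* Put $T=C^N_{\lambda,m}\le\lambda_2$, and let $\alpha\le\lambda_4$ be the number of variables of $R_T$. We first attach a polynomial $\varphi_{\mathfrak p}\notin\mathfrak p$ to each prime $\mathfrak p\subset R_T$ containing $\Sigma$.

For each leader $v$ of $\mathfrak p$, let $g_v\in\mathfrak p$ be the irreducible relation between $v$ and the lower non-leaders. It defines the closure of a projection of the variety of $\mathfrak p$, so $\deg g_v\le\deg\mathfrak p$. Also $S_v=\partial g_v/\partial v\notin\mathfrak p$.

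*Suppose $\mathfrak p$ is not closed.* By the Jacobian criterion, the $g_v$ with $\operatorname{ord}v<T$ generate $\mathfrak q=\mathfrak p\cap R_{T-1}$ after localization at $\mathfrak q$. So each $f\in\mathfrak q$ satisfies a relation $bf=\sum b_vg_v$ in $R_{T-1}$ with $b\notin\mathfrak p$. If all these $g_v$ had their first derivatives in $\mathfrak p$, differentiating the relation would give $\partial_if\in\mathfrak p$, and $\mathfrak p$ would be closed. So we can choose $\varphi_{\mathfrak p}=\partial_ig_v\notin\mathfrak p$ with $\operatorname{ord}v<T$. Its degree is at most $\deg\mathfrak p$.

*Suppose $\mathfrak p$ is closed.* Take $h$ and $Q_{\mathfrak p}\supset\Sigma$ from the kernel theorem. Put $\varphi_{\mathfrak p}=\prod_{\operatorname{ord}v\le h}S_v$, which has degree at most $\alpha\deg\mathfrak p$. We claim that for every prime $\Delta$-ideal $P$,
$$P\supset\mathfrak p\ \text{ and }\ \varphi_{\mathfrak p}\notin P\quad\Longrightarrow\quad P\supset Q_{\mathfrak p}.\tag{6}$$

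Each leader of $Q_{\mathfrak p}$ of order greater than $h$ has the form $\theta v$, with $\theta\neq1$ and $v$ a leader of order at most $h$. Moreover, $\theta g_v-S_v\cdot\theta v$ involves only derivatives lower than $\theta v$. Given $f\in Q_{\mathfrak p}$, eliminate these leaders from $f$, highest first. We obtain
$$\varphi_{\mathfrak p}^ef\equiv\tilde f\pmod{P\cap Q_{\mathfrak p}},$$
where $\tilde f$ is a polynomial over $R_h$ in the non-leaders of $Q_{\mathfrak p}$ of order greater than $h$. Modulo $Q_{\mathfrak p}$, those non-leaders are algebraically independent over the image of $R_h$. So the coefficients of $\tilde f$ lie in $Q_{\mathfrak p}\cap R_h\subset P$. Thus $f\in P$, which proves (6).

**(a)** Form a forest whose roots are the minimal primes over $\Sigma$ in $R_T$. The children of a node $\mathfrak p$ are the minimal primes over $\mathfrak p+(\varphi_{\mathfrak p})$. Dimension decreases along edges, so the depth is at most $\alpha$.

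The total degree $d_j$ at depth $j$ satisfies $d_0\le\lambda^\alpha$ and $d_{j+1}\le\alpha d_j^2$. Hence the number of nodes is at most
$$(\alpha+1)(\alpha\lambda^\alpha)^{2^\alpha}\le\lambda_5^{\lambda_5^2+1}\le\lambda_7.$$

Given a component $P$, choose a deepest node $\mathfrak p\subset P$. Then $\varphi_{\mathfrak p}\notin P$. Since $P$ is a $\Delta$-ideal, $\mathfrak p$ must be closed. By (6) and minimality, $P=Q_{\mathfrak p}$. This proves both assertions.

**(b)** By the kernel theorem, no prime of $R_T$ containing $\Sigma$ is closed. Suppose that an ordinary prime ideal $\mathfrak m\subset R$ contains all $\theta\Sigma$ with $\operatorname{ord}\theta\le\lambda_8$. Define
$$\operatorname{val}(f)=\min\{\operatorname{ord}\theta:\theta f\notin\mathfrak m\}\in\mathbb N\cup\{\infty\}.$$
This is the order of vanishing of the Taylor series $\sum_\xi(\partial^\xi f\bmod\mathfrak m)X^\xi/\xi!$, and the Taylor map is a ring homomorphism. So $\operatorname{val}$ is additive on products and satisfies the ultrametric inequality. Also $\operatorname{val}(\partial_if)\ge\operatorname{val}(f)-1$. For an ideal, let $\operatorname{val}$ be the minimum over its elements, which equals the minimum over any generating set.

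We construct ideals $J_j\subset R_T$, generated in degree at most $\delta_j=\lambda^{\alpha^j}$, with $\Sigma\subset\sqrt{J_j}$. Start with $J_0=(\Sigma)$, so that $\operatorname{val}(J_0)>\lambda_8$.

If $J_j$ is proper, it has at most $\delta_j^\alpha$ minimal primes. Choose an element of least value in each. The $\delta_j^\alpha$-th power of their product lies in $J_j$. So some minimal prime $\mathfrak p$ satisfies
$$\operatorname{val}(J_j)\le\delta_j^{2\alpha}\operatorname{val}(\mathfrak p).$$
Let $J_{j+1}$ be generated by $\varphi_{\mathfrak p}$ and the elements of $\mathfrak p$ of degree at most $\delta_j^\alpha$. Its radical strictly contains $\mathfrak p$, so it has smaller dimension than $J_j$. Moreover,
$$\operatorname{val}(J_j)+1\le(\delta_j^{2\alpha}+1)(\operatorname{val}(J_{j+1})+1).$$

Within $\alpha+1$ steps we reach the unit ideal, whose value is $0$. For $j\le\alpha$ we have $\delta_j^{2\alpha}+1\le\lambda_6^{\lambda_6}$. Hence $\operatorname{val}(J_0)<\lambda_6^{\lambda_6(\alpha+1)}\le\lambda_8$, a contradiction.

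**(c)** Let $K=\operatorname{Frac}(R/P)$, and write $\bar v$ for the image in $K$ of a derivative $v$. The module of differentials $\Omega_{K/k}$ is a $D$-module with $\partial_i(db)=d(\partial_ib)$ [Joh]. Let $M$ be the module of forms $\sum b_vv$ such that $\sum b_v\,d\bar v=0$.

In characteristic zero, an element is algebraic over the field generated over $k$ by given elements exactly when its differential is in the span of theirs. So $M$ has the same leaders as $P$. Likewise, the submodule $M'\subset M$ of forms in $\mathbf z$ alone has the same leaders as $P\cap k\{\mathbf z\}$. By (a), $M$ is generated in order at most $\lambda_2$.

*Step 1: the minimal leaders of $M'$ have order at most $\lambda_9$.* Let $\pi$ delete from a form the terms that are derivatives of $\mathbf z$, so that $M'=\ker(\pi|_M)$. Apply Lemma 7 to $\pi M$, lift the resulting basis to $M$, and add generators of $M$. We obtain finitely many generators $f_i$ of $M$, of order at most $\lambda_2+\lambda_6$. Their images $w_i=\pi f_i$ have order at most $\lambda_4$ and include a Gröbner basis of $\pi M$.

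We claim that the syzygies of the $w_i$ are generated by tuples of operators of order at most $2\lambda_4$. This is Schreyer's argument. Each zero $w_i$ gives a syzygy of order zero. If the leaders of $w_i$ and $w_j$ have a common derivative, the least one has order at most $2\lambda_4$. Cancelling it between the corresponding derivatives of $w_i$ and $w_j$, and then dividing, gives a syzygy of order at most $2\lambda_4$.

In an arbitrary syzygy $\sum a_iw_i=0$, the highest leader $u$ of a nonzero term occurs in at least two terms, say $i$ and $j$. Subtracting an operator multiple of the syzygy for this pair removes $u$ from term $i$. It introduces $u$ into no new term and introduces nothing higher. Induction on $u$ and its number of occurrences proves the claim.

Since $M'=\{\sum a_if_i:\sum a_iw_i=0\}$, it is generated in order at most $\lambda_2+\lambda_6+2\lambda_4\le\lambda_7$. Lemma 7 completes Step 1.

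*Step 2: the entries of the rank.* By Step 1, the polynomial (4) of $P\cap k\{\mathbf z\}$ counts non-leaders for all $t\ge\lambda_{10}$. Put $\gamma_m=\lambda_{10}$, and $\gamma_j=\gamma_{j+1}+c_j$ for $j<m$.

Fix $j<m$ and write $\gamma=\gamma_{j+1}$. Let $\psi$ be the sum of the first term of (4) and the $\gamma-\lambda_{10}$ terms with $a_i>j$. For integers $t\in[\gamma,\gamma+j]$, both $\omega(t)$ and $\psi(t)$ lie in $[0,\gamma(2\gamma)^m]$. The $j$-th finite difference of $\omega-\psi$ is $c_j$. So $c_j\le2^j\gamma(2\gamma)^m$, and therefore $\gamma_j\le\gamma^{2m+1}$.

It follows that $\gamma_0\le\lambda_{10}^{(2m+1)^m}\le\lambda_{12}$. Every entry of the rank is less than $\gamma_0$. ∎

## 4. The upper bound

Put $n=rs$ and $U=E_\mu(4n+9)$. We first prove that, for $F\subset k[\mathbf y_s]$ of degree at most $s$,
$$1\in I_\infty(F)\quad\Longrightarrow\quad1\in I_U(F).\tag{7}$$

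Assume $1\in I_\infty(F)$. Extending the coefficient field does not affect whether an ideal contains $1$. Pass to the inversive closure of $k$, and then to its algebraic closure. The derivations extend uniquely and commute with the extension of $\sigma$. So we may assume that $k$ is algebraically closed and $\sigma$ is an automorphism of $k$.

### 4.1 Paths

For $a\le b$, let $R_{[a,b]}$ be the differential polynomial ring in $\sigma^a\mathbf y,\dots,\sigma^{b+s-1}\mathbf y$. A *path on $[a,b]$* is a prime $\Delta$-ideal $P\subset R_{[a,b]}$ containing $\sigma^jF$ for $a\le j<b$. Its *length* is $b-a$. Its *states* are the ideals $P_j=P\cap R_{[j,j]}$ for $a\le j\le b$, each in $n$ differential unknowns. Shifts and restrictions of paths are paths, and shifts preserve the ranks of states.

Paths on $[a,b]$ and $[b,c]$ with the same state at $b$ can be glued. Indeed, take the tensor product of their residue fields over the residue field of the common state. This is a nonzero $\Delta$-ring, so it has a prime $\Delta$-ideal. The preimage of that ideal in $R_{[a,c]}$ is a path restricting to both given paths.

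It follows that no path has $P_b=\sigma^{b-a}P_a$ with $a<b$. Otherwise, gluing shifted copies of its restriction to $[a,b]$ would give arbitrarily long paths, contradicting $1\in I_\infty(F)$.

Let $\kappa(\ell)$ be the number of minimal paths on $[0,\ell]$, that is, of components of $\{\sigma^jF:0\le j<\ell\}$. If paths of length $\ell$ exist, put
$$\rho(\ell)=\max_P\ \min_{0\le j\le\ell}\operatorname{rk}P_j,$$
where $P$ ranges over the paths on $[0,\ell]$. By (5), the maximum is attained at one of the finitely many minimal paths. The function $\rho$ is nonincreasing.

**Lemma 9.** If there is a path of length $\ell+\kappa(\ell)$, then $\rho(\ell+\kappa(\ell))<\rho(\ell)$.

*Proof.* Suppose that $P$ is a path on $[0,\ell+\kappa(\ell)]$ whose states all have rank at least $\rho(\ell)$. For $0\le a\le\kappa(\ell)$, its restriction to $[a,a+\ell]$ contains $\sigma^aQ$ for some minimal path $Q$ on $[0,\ell]$. Two indices $a<b$ share the same $Q$.

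Choose $j$ with $\operatorname{rk}Q_j\le\rho(\ell)$. By (5), both inclusions $\sigma^aQ_j\subset P_{a+j}$ and $\sigma^bQ_j\subset P_{b+j}$ are equalities. Thus $P_{b+j}=\sigma^{b-a}P_{a+j}$, which is impossible. ∎

### 4.2 The length of the descent

Let $\lambda_*=E_\mu(n+3)$, which is at least $\max(16,m,n)$. Let $\rho_j$ be the initial part $(c_m,\dots,c_j)$ of $\rho$. Say that a function $f$ with $f(\lambda)\ge\lambda$ *lowers $\rho_j$* if
$$\rho_j(f(\lambda))<\rho_j(\lambda)$$
whenever $\lambda\ge\lambda_*$ and a path of length $f(\lambda)$ exists. Any function that is at least $f$ on $[\lambda_*,\infty)$ then also lowers $\rho_j$.

**Claim.** The function $E_{\mu-1}^3$ lowers $\rho_m$.

If $m=0$, Bézout's inequality gives $\lambda+\kappa(\lambda)\le\lambda+s^{r(\lambda+s)}\le E_1^3(\lambda)$, and Lemma 9 applies.

Let $m\ge1$ and $H=E_\nu^{13}$. Paths of length $\lambda\ge\lambda_*$ involve $r(\lambda+s)\le\lambda_1$ unknowns. Apply Proposition 8 with $\lambda_1$ in place of $\lambda$. It shows that $\lambda+\kappa(\lambda)\le H(\lambda)$ and that all entries of $\rho(\lambda)$ are less than $H(\lambda)$. By Lemma 9, $H$ lowers $\rho_0$.

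Now suppose that $j<m$, $i=\nu+j$, and $E_i^{13}$ lowers $\rho_j$. Apply this function $H(\lambda)$ times, starting at $\lambda$, and assume that paths of the resulting length exist. If $\rho_{j+1}$ never decreased, the entry $c_j$ would decrease $H(\lambda)$ times. This is impossible, because it starts below $H(\lambda)$. So the function $\lambda\mapsto E_i^{13H(\lambda)}(\lambda)$ lowers $\rho_{j+1}$.

By (1),
$$\lambda+13H(\lambda)\le E_i^{14}(\lambda)\le E_{i+1}(\lambda+14)\le E_{i+1}^2(\lambda),\tag{8}$$
and hence
$$E_i^{13H(\lambda)}(\lambda)\le E_{i+1}(\lambda+13H(\lambda))\le E_{i+1}^3(\lambda).$$
Thus $E_{i+1}^3$ lowers $\rho_{j+1}$, and so does $E_{i+1}^{13}$. Induction proves the claim, since $\nu+m=\mu-1$.

Put $f=E_{\mu-1}^3$ and $\ell=f^{n+1}(\lambda_*)$. Since $0\le\rho_m\le n$, the claim shows that there is no path of length $\ell$.

For $m=0$ this gives $1\in I_\ell(F)$. For $m\ge1$, Proposition 8(b) gives $1\in I_{H(\ell)}(F)$, and $H(\ell)\le f(\ell)$ by (8). Finally,
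$$f(\ell)=E_{\mu-1}^{3n+6}\bigl(E_\mu(n+3)\bigr)=E_\mu(4n+9)=U.$$
This proves (7).

### 4.3 Elimination

Let $F\subset k[\mathbf x_t,\mathbf y_s]$ have degree at most $s$ in $\mathbf y$, and suppose that $I_\infty(F)\cap k[\mathbf x_\infty]\neq0$. Over the $\Delta$-$\sigma$-field $\operatorname{Frac}k[\mathbf x_\infty]$ the system is inconsistent. By (7), $I_U(F)$ contains $1$ over that field.

The generators of $I_U(F)$ have coefficients in $k[\mathbf x_{U+t}]$. They therefore generate the unit ideal already over $\operatorname{Frac}k[\mathbf x_{U+t}]$. Clearing denominators gives
$$I_U(F)\cap k[\mathbf x_{U+t}]\ne0.$$
This is the form of elimination used in [LOPS2], where $t$ is arbitrary. Taking $t=s$ gives $B_m(r,s)\le U+s\le E_\mu(4rs+10)$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

We write $m$, orders and exponents in unary. For $j\ge2$, the class $\mathbf F_{j+1}$ consists of the problems decidable in time $E_j(p(\ell))$ on inputs of length $\ell$, where $p$ lies in the reduction class $\mathscr F_{<j+1}$. For Tower, this means that $p$ is elementary. The class $\mathbf F_\omega$ is obtained from time bounds $E_{p(\ell)}(p(\ell))$ with $p$ primitive recursive. See [Sch, §§2 and 4].

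*Membership.* By (7), it suffices to write down the generators of $I_U(F)$ and test whether they generate the unit ideal. This takes time elementary in $U+\ell$, and hence at most $E_\mu(O(\ell^2))$. When $m$ is part of the input, we also have $\mu\le2\ell+2$.

*Hardness.* Consider a language decided in time $E_{m+2}(p(\ell))$, where we may assume $p(\ell)\ge\ell$. A deterministic counter machine simulates the computation with exponential slowdown. It therefore halts within $E_{m+2}(h-1)$ steps, for some $h=p(\ell)+O(1)$.

Represent a configuration by a tuple $c$ consisting of an instruction number and the counter values. Each branch of an instruction is a polynomial condition on $(c,\sigma c)$, where a test $c_i\neq0$ is written $c_iw=1$ with a new unknown $w$. Require that at every index one of the following holds:

1. $c\to\sigma c$ is a step of the counter machine, and $G_{m,h}(v,\sigma v)=0$.
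2. $c$ has the accepting instruction number, and $\sigma c$ is the initial configuration for the given input.

A finite disjunction of systems $\Sigma_i$ is expressed, with new unknowns $\varepsilon_i$, by $\sum\varepsilon_i=1$ and $\varepsilon_i\Sigma_i=0$. So this requirement is a system of equations, constructible in time polynomial in $\ell$, $m$ and $h$.

If the input is accepted, Corollary 6(2) lets us complete the computation using alternative 1 and then restart using alternative 2. This gives a periodic solution.

Conversely, by Corollary 6(1), every infinite solution uses alternative 2 infinitely often. Between two consecutive uses, it describes a computation from the initial configuration to acceptance. So the system is consistent exactly when the input is accepted.

For $\mathbf F_\omega$-hardness, use the same reduction with $m=p(\ell)$. ∎

## 6. Proof of Theorem 3

Hooper [Hoo] proved that it is undecidable whether a Turing machine is *immortal*, that is, whether it runs forever from some state and some arbitrary infinite tape. We reduce this problem to consistency over $\mathbb F_p$.

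Identify the tape alphabet with a subset of $\mathbb F_p^b$. Take $b$-tuples of unknowns $u,v$, and one unknown $\varepsilon_\tau$ for each instruction $\tau$. Suppose that $\tau$ reads $c$ and writes $c'$. Define a system $S_\tau$ as follows, with powers taken componentwise:
$$\begin{aligned}
\text{right move:}&\quad u^p=c,\quad\sigma u=\partial u,\quad(\sigma v)^p=c',\quad\partial\sigma v=v;\\
\text{left move:}&\quad u^p=c,\quad\sigma v=\partial v,\quad(\sigma u)^p=v^p,\quad(\partial\sigma u)^p=c',\quad\partial^2\sigma u=\partial u.
\end{aligned}$$
Let $F$ consist of
$$\sum_\tau\varepsilon_\tau=1,\qquad\partial\varepsilon_\tau=0,\qquad\varepsilon_\tau S_\tau=0,$$
together with $\varepsilon_\tau\,\sigma(\varepsilon_{\tau'})=0$ whenever the target state of $\tau$ differs from the source state of $\tau'$.

*Suppose the machine is immortal.* Let $\mathcal H$ be the ring of Hurwitz series over $\mathbb F_p$. Its elements are sequences $(a_i)_{i\ge0}$, its product is $(aa')_n=\sum_i\binom nia_ia'_{n-i}$, and its derivation is the left shift. Since $\partial(a^p)=0$, we have $a^p=a_0\cdot1$.

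At time $j$ of an infinite computation, let $u_j\in\mathcal H^b$ list the tape from the scanned cell rightward. Let $v_j$ list the cells to its left, nearest first. Let $\varepsilon_{\tau,j}\in\{0,1\}$ indicate the instruction used. This is a solution of $F$ in the nonzero ring $\mathcal H^{\mathbb N}$, so $F$ is consistent.

*Suppose $F$ is consistent.* Choose a ring homomorphism $\phi$ from the polynomial ring to a field $L$ that kills $I_\infty(F)$. For each $j$, choose $\tau_j$ with $\phi(\sigma^j\varepsilon_{\tau_j})\ne0$. The states of consecutive instructions $\tau_j$ match.

Because $\partial\varepsilon_\tau\in I_\infty(F)$, we have $\varepsilon_\tau\partial^ig\in I_\infty(F)$ for all $g\in S_\tau$ and $i\ge0$. Hence $\phi(\partial^i\sigma^jg)=0$ for all $g\in S_{\tau_j}$.

Define the two halves of the tape at time $j$ to be $(\phi(\partial^i\sigma^ju))_{i\ge0}$ and $(\phi(\partial^i\sigma^jv))_{i\ge0}$. Frobenius is injective on $L$ and fixes $\mathbb F_p$. So these tapes, whose symbols lie in $L^b$, evolve exactly according to the instructions $\tau_j$. Replacing every symbol outside the alphabet by one fixed letter gives an infinite computation.

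Thus $F$ is consistent if and only if the machine is immortal. A computable elimination bound would reduce this question to ideal membership in a polynomial ring in finitely many variables over $\mathbb F_p$, which is decidable. ∎
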